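\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\def\AA{\mathbb A}\def\CC{\mathbb C}\def\GG{\mathbb G}
\def\PP{\mathbb P}\def\ZZ{\mathbb Z}\def\cO{\mathcal O}

\title{On affine pavings of fixed loci and of direct factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the converse of the Bia{\l}ynicki-Birula criterion for affine pavings is false: a smooth projective variety paved by affine spaces can carry a $\GG_m$-action none of whose fixed components is paved. In fact, affine pavings do not satisfy cancellation. A smooth intersection of two quadrics of even dimension at least four has no affine paving, but its product with a spinor variety has one. We deduce a classification of the complete intersections which occur as fixed components in paved varieties.
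\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Affine pavings and torus actions}

A complex variety is \emph{paved} if it has a finite filtration by closed subsets whose successive differences are affine spaces. A basic source of pavings is the theorem of Bia{\l}ynicki-Birula \cite{BB1,BB2}, which decomposes a smooth projective variety $Z$ with a $\GG_m$-action into affine space bundles over the components of $Z^{\GG_m}$. If the fixed locus is paved, then so is $Z$. This reduction is used, for example, in the work of De Concini, Lusztig and Procesi on Springer fibres \cite{DLP}. It is also a natural approach to Reineke's conjecture that projective fine quiver moduli spaces are paved \cite{Reineke}.

Does the reduction lose anything? In other words, if $Z$ is paved, must $Z^{\GG_m}$ be paved? The paving is not assumed to be invariant. A closely related problem is cancellation: if $X$ is smooth and projective and $X\times\PP^k$ is paved, must $X$ be paved?

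Motives give no obstruction. By the motivic Bia{\l}ynicki-Birula decomposition of Karpenko and Brosnan \cite{Karpenko,Brosnan}, a Tate twist of the integral Chow motive of each fixed component is a direct summand of the motive of $Z$. So if $Z$ is paved, then the fixed components have the motives of paved varieties, namely sums of Tate motives.

\subsection{Results}

We answer both questions negatively. For $r\geq 1$, let $S_r$ be the spinor variety, that is, one of the two isomorphic components of the variety of $r$-dimensional isotropic subspaces in a non-degenerate quadratic space of dimension $2r$. It is a rational homogeneous variety, and $S_3\simeq\PP^3$.

\begin{thm}\label{thm main}
Let $l\geq 2$ and let $X\subset\PP^{2l+2}$ be a smooth complete intersection of two quadrics.
\begin{enumerate}[label={\upshape(\roman*)}]
\item No open subset of $X$ is isomorphic to $\AA^{2l}$. In particular, $X$ is not paved.
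\item The product $X\times S_{l+1}$ is paved.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor main}
There is a smooth projective fourfold $X$ which is not paved, although $X\times \PP^3$ is paved. There is a paved Fano manifold of dimension seven with a $\GG_m$-action such that no component of the fixed locus is paved.
\end{cor}

For complete intersections, this leads to a full description.

\begin{thm}\label{thm ci}
Let $X$ be a smooth complete intersection of positive dimension in a projective space. The following are equivalent.
\begin{enumerate}[label={\upshape(\roman*)}]
\item We have $h^{p,q}(X)=0$ for all $p\neq q$.
\item The product $X\times F$ is paved for some rational homogeneous variety $F$.
\item The variety $X$ is a fixed component of a $\GG_m$-action on a smooth projective paved variety.
\end{enumerate}
When these conditions hold, $X$ fails to be paved if and only if it is an intersection of two quadrics of even dimension at least four.
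\end{thm}

The first part of Theorem \ref{thm main} is an Euler characteristic computation. For $l=2$, it also follows from Prokhorov's classification of compactifications of $\AA^4$ of index three \cite{Prokhorov}. The new point is the second part, whose proof has two steps.

We first find a hyperplane section of $X$ which is paved. It is common to all the fibres of a degeneration of $X$ to a variety with a $\GG_m$-action, and its cells are attracting sets (Remark \ref{rmk degeneration}). Its complement is an affine hypersurface
\[ Y=\{a_1b_1+\dots+a_lb_l=f(y)\}. \]
We then use a root of $f$ to embed $Y$ in the cone of isotropic vectors in $\CC^{2l+2}$. The product $Y\times S_{l+1}$ is built from varieties of pairs $(v,\Lambda)$, where $\Lambda$ is a maximal isotropic subspace containing $v\in Y$. We pave these by projecting to $\Lambda$: over each Bia{\l}ynicki-Birula cell of the spinor variety, the equation of $Y$ can be solved explicitly.

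The closest antecedents of the second step are Winkelmann's free $\GG_a$-action on $\AA^5$, whose quotient is an open subset of a four-dimensional affine quadric \cite{Winkelmann}, and its generalisations by Asok and Doran \cite{AD}. The idea that an affine bundle over an open subset of such a hypersurface can be an affine space is theirs. To obtain a paving, one must also decompose the complement of this affine space in a projective variety, and do so with a product in place of a non-trivial bundle.

Let us be clear about the scope of these results. We know of no place where the two questions above are recorded as conjectures. We do not decide Reineke's conjecture. Our examples are rational, and the stronger Question \ref{question} is left open.

\medskip
\noindent\textbf{Notation and conventions.} Varieties are defined over $\CC$ and may be reducible. Locally closed subsets carry their reduced structure. We write $\chi$ for the Euler characteristic with compact supports.

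\section{Pavings and Bia{\l}ynicki-Birula decompositions}

\subsection{Operations on pavings}

We use the following standard facts.

\begin{lemma}\label{lemma operations}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item A variety with a finite filtration by closed subsets whose successive differences are paved is itself paved.
\item A product of paved varieties is paved.
\item A torsor under a vector bundle on a paved variety is paved.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), refine the filtration. For (ii), filter the product by the cells of the first factor and apply (i). For (iii), we may assume by (i) that the base is an affine space. The torsor then has a section, and the vector bundle is trivial by the Quillen--Suslin theorem \cite{Quillen}.
\end{proof}

Let $\GG_m$ act on a smooth projective variety $Z$, with fixed components $Z_i$. We need two forms of the Bia{\l}ynicki-Birula theorem. First, if the $Z_i$ are points, then the attracting sets $\{z:\lim_{\tau\to0}\tau\cdot z\in Z_i\}$ are the cells of a paving of $Z$ \cite{BB1,BB2}. Second, in general there are integers $c_i\geq0$ and an isomorphism of Hodge structures
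\begin{equation}\label{eq BB}
H^m(Z)\simeq\bigoplus_i H^{m-2c_i}(Z_i)(-c_i).
\end{equation}
This is the Hodge realisation of the motivic decomposition in \cite{Brosnan}.

\subsection{The cells of the spinor varieties}\label{sec spinor}

Fix $l\geq1$. Let $E=\CC^{2l+2}$, with coordinates $a_0,\dots,a_l,b_0,\dots,b_l$ and quadratic form $q=\sum_{i=0}^l a_ib_i$. Let $S=S^+\sqcup S^-$ be the variety of isotropic subspaces $\Lambda\subset E$ of dimension $l+1$, so that $S^\pm\simeq S_{l+1}$. Two such subspaces which meet in dimension $l$ lie in different components.

For $J\subset\{0,\dots,l\}$, put $(z_i,z_i')=(b_i,a_i)$ if $i\in J$ and $(z_i,z'_i)=(a_i,b_i)$ otherwise. Let $U_J\subset S$ be the open set of subspaces on which $z_0,\dots,z_l$ restrict to coordinates. Its points are the graphs
\[ \Lambda_A=\Big\{z_i'=\sum_{j=0}^l A_{ij}z_j\ \text{ for } 0\leq i\leq l\Big\} \]
of skew-symmetric matrices $A$.

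\begin{lemma}\label{lemma spinor cells}
The variety $S$ has a paving with cells $C_J\subset U_J$, indexed by the subsets $J\subset\{0,\dots,l\}$, such that $b_0$ vanishes on every $\Lambda\in C_J$ whenever $0\notin J$.
\end{lemma}

\begin{proof}
Choose integers $w_0>w_1>\dots>w_l>0$. Let $\tau\in\GG_m$ act on $E$ by multiplying $a_i$ by $\tau^{w_i}$ and $b_i$ by $\tau^{-w_i}$. The weights are distinct, so the fixed points on $S$ are the isotropic coordinate subspaces. These are the origins of the charts $U_J$.

Let $C_J$ be the attracting set of the origin of $U_J$. As $U_J$ is open and invariant, it contains $C_J$. The entry $A_{ij}$ has weight $-\mathrm{wt}(z_i)-\mathrm{wt}(z_j)$, and $C_J$ is the linear subspace on which the entries of negative weight vanish. If $0\notin J$, then $z_0=a_0$, and for $j\geq1$ the weight of $A_{0j}$ is $-w_0\pm w_j<0$. Hence $b_0=z_0'$ vanishes on every $\Lambda\in C_J$.
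\end{proof}

\section{Even-dimensional intersections of two quadrics}

In this section, $l\geq2$, $N=2l+3$, and $X\subset\PP^{N-1}$ is a smooth complete intersection of two quadrics. By \cite[Proposition 2.1]{Reid}, there are coordinates in which $X$ is defined by
\[ q_0=\sum_{i=1}^N x_i^2,\qquad q_1=\sum_{i=1}^N\lambda_ix_i^2, \]
where the $\lambda_i$ are distinct. After replacing $q_1$ by $q_1-\lambda_1q_0$, we assume that $\lambda_1=0$. We put $f(t)=\prod_{i=1}^N(t-\lambda_i)$.

\subsection{Non-existence of an open affine space}

\begin{lemma}\label{lemma euler}
Let $B\subset\PP^{M-1}$ be the common zero set of two quadratic forms $p_0$ and $p_1$ on $\CC^M$. Let $O\subset\PP^1$ be the constructible set of points $[s_0:s_1]$ for which $s_0p_0+s_1p_1$ has odd rank. Then $\chi(B)=M-\chi(O)$.
\end{lemma}

\begin{proof}
The zero set in $\PP^{M-1}$ of a form of rank $\rho$ is the union of its vertex $\PP^{M-\rho-1}$ and a vector bundle over a smooth quadric in $\PP^{\rho-1}$. Its Euler characteristic is therefore $M$ if $\rho$ is even and $M-1$ if $\rho$ is odd. Now consider
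\[ \{(x,s)\in\PP^{M-1}\times\PP^1: s_0p_0(x)+s_1p_1(x)=0\}. \]
Its Euler characteristic is $2M-\chi(O)$ by projection to $\PP^1$, and $M+\chi(B)$ by projection to $\PP^{M-1}$.
\end{proof}

\begin{prop}\label{prop no cell}
No open subset of $X$ is isomorphic to $\AA^{2l}$.
\end{prop}

\begin{proof}
Suppose that $U\simeq\AA^{2l}$ is open in $X$. Since $U$ is affine, its complement has pure codimension one. Since $U$ has only constant units and $\Pic(U)=0$, the components of the complement form a basis of $\Pic(X)$. By the Lefschetz theorem, $\Pic(X)=\ZZ\cdot\cO_X(1)$. As $X$ is linearly normal, $X\setminus U$ is a hyperplane section $H=X\cap\{\sum h_ix_i=0\}$.

We apply Lemma \ref{lemma euler} twice. For $X$, the pencil has $N$ members of even rank $N-1$, and all the other members have odd rank $N$. Thus
\[ \chi(X)=N-(2-N)=2N-2. \]
For $H$, take $y\notin\{\lambda_1,\dots,\lambda_N\}$. The restriction of $q_1-yq_0$ to the hyperplane is non-degenerate if and only if $\sum_i h_i^2/(\lambda_i-y)\neq0$. This rational function of $y$ is non-zero because the $\lambda_i$ are distinct. So all but finitely many members of the restricted pencil have even rank $N-1$, and $\chi(H)\leq N-1$. We obtain $\chi(U)\geq N-1>1$, a contradiction.
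\end{proof}

\subsection{A paved hyperplane section}

We use the familiar description of a pencil of quadrics by trace forms on $\CC[t]/(f)$. Let $V$ be the space of polynomials in $t$ of degree less than $N$. For a rational function $g$, let $\res(g)$ be the coefficient of $t^{-1}$ in its expansion at infinity. This is the sum of the residues of $g\,dt$ at its finite poles. Choose square roots of the numbers $f'(\lambda_i)$, and identify $V$ with $\CC^N$ by $x_i=p(\lambda_i)/\sqrt{f'(\lambda_i)}$. Then
\[ q_0(p)=\res(p^2/f),\qquad q_1(p)=\res(tp^2/f). \]
The computations below use that
\begin{equation}\label{eq res}
\res(t^m/f)=0\quad\text{for } 0\leq m\leq N-2,\qquad \res(t^{N-1}/f)=1.
\end{equation}
Let $H\subset X$ be the hyperplane section $\{\deg p\leq N-2\}$, and let $Y=X\setminus H$.

\begin{prop}\label{prop H}
The variety $H$ is paved.
\end{prop}

\begin{proof}
Filter $H$ by the closed subsets $\{\deg p\leq d\}$ for $0\leq d\leq N-2$. The stratum $H_d$ consists of the monic polynomials $p=t^d+\sum_{i<d}p_it^i$ with $q_0(p)=q_1(p)=0$. Since $N$ is odd, there are three cases.

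If $2d\leq N-3$, then both equations hold identically by \eqref{eq res}, and $H_d\simeq\AA^d$. If $2d=N-1$, then $q_0(p)=1$ and $H_d$ is empty.

If $2d\geq N+1$, put $e=N-1-d$, so that $1\leq e<d$. By \eqref{eq res},
\[ q_0(p)=2p_e+R_0(p_{e+1},\dots,p_{d-1}),\qquad q_1(p)=2p_{e-1}+R_1(p_e,\dots,p_{d-1}) \]
for some polynomials $R_0$ and $R_1$. The equations thus express $p_e$ and $p_{e-1}$ as polynomials in the other coefficients, and $H_d\simeq\AA^{d-2}$.
\end{proof}

\begin{rmk}\label{rmk degeneration}
These cells are attracting sets. Put $s=1/t$ and expand
\[ t^{1-N}p(t)\prod_{i=1}^N(1-\lambda_is)^{-1/2}=\sum_{j\geq0}c_js^j. \]
Then $c_0,\dots,c_{N-1}$ are linear coordinates on $V$, and
\[ q_0=\sum_{i+j=N-1}c_ic_j,\qquad q_1=\sum_{i+j=N}c_ic_j. \]
The $\lambda_i$ appear only through the linear form $c_N$, which is multiplied by $c_0$. Scaling the $\lambda_i$ to zero therefore degenerates $X$, without changing $H=X\cap\{c_0=0\}$, to a variety preserved by $c_j\mapsto\tau^jc_j$. The $H_d$ are the attracting sets of this action on $H$.
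\end{rmk}

\begin{prop}\label{prop Y}
There is an isomorphism $Y\simeq\{a_1b_1+\dots+a_lb_l=f(y)\}\subset\AA^{2l+1}$.
\end{prop}

\begin{proof}
The points of $Y$ are the monic polynomials $p$ of degree $N-1$ with $q_0(p)=q_1(p)=0$. For $y\in\CC$, put
\[ h_y(t)=\frac{f(t)-f(y)}{t-y},\qquad B_y(p,p')=\res\big((t-y)pp'/f\big), \]
so that $B_y(p,p)=q_1(p)-yq_0(p)$. The polynomial $h_y$ is monic of degree $N-1$, and its coefficient of $t^{N-2}$ is $y$ plus a constant. Hence the formula
\[ p=h_y+w+\kappa,\qquad y,\kappa\in\CC,\quad w\in W:=\langle t,t^2,\dots,t^{2l}\rangle, \]
defines polynomial coordinates $(y,w,\kappa)$ on the space of monic polynomials of degree $N-1$.

For $p'\in V$ we have $B_y(h_y,p')=-f(y)\res(p'/f)$. By \eqref{eq res}, it follows that $B_y(h_y,h_y)=-f(y)$ and $B_y(h_y,w+\kappa)=0$. Likewise $B_y(1,1)=B_y(1,w)=0$. Therefore
\[ q_1(p)-yq_0(p)=B_y(w,w)-f(y),\qquad q_0(p)=q_0(h_y+w)+2\kappa. \]
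The equation $q_0(p)=0$ determines $\kappa$, and so $Y\simeq\{(y,w):B_y(w,w)=f(y)\}$.

Finally, $B_y(t^i,t^j)$ equals $0$ if $i+j\leq 2l$ and $1$ if $i+j=2l+1$. Thus $B_y$ is a unimodular form on the $\CC[y]$-module $W\otimes\CC[y]$, and $t,\dots,t^l$ span an isotropic direct summand of half the rank. Since $2$ is invertible, the form is hyperbolic. A change of basis over $\CC[y]$ turns $B_y(w,w)$ into $\sum_{i=1}^l a_ib_i$.
\end{proof}

\section{The product with a spinor variety}

In this section, $l\geq1$ and $f(y)=yP(y)$, where $P$ is any polynomial with $P(0)\neq0$. We pave the product of the spinor variety with
\[ Y=\{a_1b_1+\dots+a_lb_l=f(y)\}. \]
We keep the notation of \S\ref{sec spinor}. Setting $a_0=y$ and $b_0=-P(y)$ gives an identification
\begin{equation}\label{eq cone}
Y=\{v\in E: q(v)=0,\ b_0(v)+P(a_0(v))=0\}.
\end{equation}
As $P(0)\neq0$, the points of $Y$ are non-zero isotropic vectors.

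\subsection{The incidence varieties}

Consider the closed subvarieties
\[ I^\pm=\{(v,\Lambda)\in Y\times S^\pm: v\in\Lambda\}. \]

\begin{prop}\label{prop incidence}
The varieties $I^+$ and $I^-$ are paved.
\end{prop}

\begin{proof}
By Lemma \ref{lemma operations} (i), it suffices to pave the preimage $I_J\subset I^+\sqcup I^-$ of each cell $C_J$ of Lemma \ref{lemma spinor cells}. The functions $z_0,\dots,z_l$ identify the variety of pairs $(v,\Lambda_A)$ with $v\in\Lambda_A$ and $\Lambda_A\in C_J$ with $C_J\times\AA^{l+1}$. The equation $q(v)=0$ holds automatically for such pairs. By \eqref{eq cone}, the variety $I_J$ is therefore cut out by the single equation $b_0+P(a_0)=0$.

Suppose that $0\in J$. Then $b_0=z_0$ and $a_0=z_0'$. Since $A$ is skew-symmetric, we have $A_{00}=0$, and the equation reads
\[ z_0=-P\Big(\sum_{j=1}^lA_{0j}z_j\Big). \]
The right-hand side does not involve $z_0$, so $I_J\simeq C_J\times\AA^l$.

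Suppose that $0\notin J$. Then $a_0=z_0$, and $b_0=0$ by Lemma \ref{lemma spinor cells}. The equation reads $P(z_0)=0$. So $I_J$ is a disjoint union of copies of $C_J\times\AA^l$, one for each root of $P$.
\end{proof}

\subsection{The complement of the incidence variety}

\begin{prop}\label{prop complement}
The variety $(Y\times S^+)\setminus I^+$ is a torsor under a vector bundle of rank $l$ on $I^-$.
\end{prop}

\begin{proof}
Let $T$ be the variety of triples $(v,\Lambda',\varphi)$ with $(v,\Lambda')\in I^-$ and $\varphi$ a linear form on $\Lambda'$ such that $\varphi(v)=1$. Since $v$ is never zero, $T\to I^-$ is a torsor under the vector bundle with fibres $(\Lambda'/\CC v)^*$. We identify $(Y\times S^+)\setminus I^+$ with $T$.

Let $(v,\Lambda)\in Y\times S^+$ with $v\notin\Lambda$. As $\Lambda=\Lambda^\perp$, the subspace $K=\Lambda\cap v^\perp$ has dimension $l$. Then $\Lambda'=K\oplus\CC v$ is isotropic and meets $\Lambda$ in $K$, so $\Lambda'\in S^-$. Let $\varphi$ be the linear form on $\Lambda'$ with kernel $K$ and $\varphi(v)=1$. This gives a point of $T$.

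Conversely, let $(v,\Lambda',\varphi)\in T$ and put $K=\ker\varphi$. The non-degenerate plane $K^\perp/K$ has exactly two isotropic lines, one of which is $\Lambda'/K$. Write the other as $\Lambda/K$. Then $\Lambda\cap\Lambda'=K$, so $\Lambda\in S^+$ and $v\notin\Lambda$. Moreover $\Lambda\cap v^\perp=K$, because this intersection contains $K$ and is not all of $\Lambda$.

All the subspaces involved have constant dimension, so both constructions define morphisms. They are inverse to each other.
\end{proof}

\begin{cor}\label{cor Y}
The variety $Y\times S_{l+1}$ is paved.
\end{cor}

\begin{proof}
The closed subset $I^+\subset Y\times S^+$ is paved by Proposition \ref{prop incidence}. Its complement is paved by Propositions \ref{prop incidence} and \ref{prop complement} and Lemma \ref{lemma operations} (iii). We conclude by Lemma \ref{lemma operations} (i).
\end{proof}

\section{Fixed loci of paved varieties}

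\subsection{The counterexamples}

\begin{proof}[Proof of Theorem \ref{thm main}]
The first assertion of (i) is Proposition \ref{prop no cell}. The second follows because the last cell in a paving of an irreducible variety is open and dense.

For (ii), write $X=H\sqcup Y$ as in Section 3. The closed subset $H\times S_{l+1}$ is paved by Proposition \ref{prop H}, Lemma \ref{lemma spinor cells} and Lemma \ref{lemma operations} (ii). The polynomial $f$ has a simple root at $\lambda_1=0$. Hence the complement $Y\times S_{l+1}$ is paved by Proposition \ref{prop Y} and Corollary \ref{cor Y}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
Take $l=2$ in Theorem \ref{thm main}. Then $X\times\PP^3$ is a paved Fano manifold of dimension seven. Let $\GG_m$ act trivially on $X$ and with distinct weights on $\PP^3$. The fixed locus consists of four copies of $X$.
\end{proof}

\begin{rmk}
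In the same example, let $\GG_m^3$ act through the torus of $\PP^3$, with a linearisation whose semistable locus is $X\times\GG_m^3$. The action on this locus is free and the quotient is $X$. So pavings do not pass to smooth geometric invariant theory quotients by tori either.
\end{rmk}

\subsection{Complete intersections}

We use the classification of complete intersections of Hodge level zero, due to Deligne and Rapoport \cite{Deligne,Rapoport}. It states that a smooth complete intersection of positive dimension with $h^{p,q}=0$ for all $p\neq q$ is a linear space, a quadric, a cubic surface, or an even-dimensional intersection of two quadrics.

\begin{proof}[Proof of Theorem \ref{thm ci}]
Assume (ii). A general one-parameter subgroup of a maximal torus acts on $F$ with finitely many fixed points. Then $X$ is a fixed component of $X\times F$, which gives (iii).

Assume (iii). The cohomology of a smooth projective paved variety is spanned by the classes of the closures of its cells, so it is of type $(p,p)$. By \eqref{eq BB}, the same holds for each fixed component, which gives (i).

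Assume (i). If $X$ is an intersection of two quadrics of even dimension at least four, then Theorem \ref{thm main} shows that (ii) holds and that $X$ is not paved. It remains to see that the other varieties in the classification are paved, so that (ii) holds with $F$ a point.

Linear spaces and quadrics are paved by Schubert cells. A cubic surface, or a surface which is an intersection of two quadrics, is the blow-up of $\PP^2$ at finitely many distinct points. Choose an affine chart with coordinates $(u,u')$ in which these points are $(u_i,u_i')$, with the $u_i$ distinct. Choose a polynomial $g$ with $g(u_i)=u_i'$ for all $i$. Remove from the surface the line at infinity and the strict transforms of the lines $u=u_i$. What remains is an affine plane, with coordinates
\[ u\quad\text{and}\quad \frac{u'-g(u)}{\prod_i(u-u_i)}. \]
The removed curves are projective lines which pass through one common point and are otherwise disjoint. Their union is paved, and hence so is the surface.
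\end{proof}

The following problems are not resolved by our method.

\begin{question}\label{question}
Can a fixed component of a $\GG_m$-action on a smooth projective paved variety be irrational? Is there a smooth projective threefold which is not paved, but whose product with some rational homogeneous variety is paved?
\end{question}

\end{document}
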